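# A short proof of the Neustupa–Yang pressure criterion for the MHD equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neustupa and Yang showed that a suitable weak solution of the MHD equations in $\mathbb R^3$ is regular if the negative part of the pressure, or the positive part of the Bernoulli pressure, stays bounded in an Orlicz class slightly smaller than $L^{3/2}$. We give a short proof that treats both cases at once and works only with smooth solutions. It uses no ε-regularity theorem, no partial regularity and no analysis at a singular time. It also lowers the required power of the logarithm from any number above $1$ to any number above $1/3$.

## 1. Introduction

Let $\nu,\xi>0$. In $\mathbb R^3\times(0,T)$, $T\le\infty$, consider
$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-b\cdot\nabla b+\nabla P&=\nu\Delta u,\\
\partial_tb+u\cdot\nabla b-b\cdot\nabla u&=\xi\Delta b,\qquad \operatorname{div}u=\operatorname{div}b=0 .
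\end{aligned}\tag{1}
$$
Write $W=(u,b)$. As in [NY], the pressure $p$ and the Bernoulli pressure $\mathcal B$ are fixed by
$$
P=p+\tfrac12|b|^2=R_iR_j(u_iu_j-b_ib_j),\qquad \mathcal B=p+\tfrac12|W|^2,
$$
where $R_i$ are the Riesz transforms. A *suitable weak solution* is a weak solution $W\in L^\infty_tL^2_x\cap L^2_tH^1_x$, taken weakly continuous in time, that satisfies the local energy inequality. Put $f_\pm=\max(\pm f,0)$ and $\mathcal F_\gamma(s)=s[\ln(1+s)]^{1+\gamma}$.

**Theorem.** *Let $(u,b,p)$ be a suitable weak solution of (1), and let $0<T_0<T$. Let $q=p$ or $q=-\mathcal B$. Suppose that*
$$
\mathcal F_\gamma(q_-)\in L^\infty(0,T_0;L^{3/2}(\mathbb R^3))\quad\text{for some }\gamma>-\tfrac23, \tag{2}
$$
*or, more generally, that*
$$
\kappa(r):=\operatorname*{ess\,sup}_{0<t<T_0}\ \sup_{x\in\mathbb R^3}\int_{B_r(x)}\frac{q_-(y,t)}{|y-x|}\,dy\longrightarrow0\quad\text{as }r\to0. \tag{3}
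$$
*Then $W$ is smooth in $\mathbb R^3\times(0,T_1)$ for some $T_1>T_0$, and it is bounded with all its derivatives on $\mathbb R^3\times[\delta,T_0]$ for each $\delta>0$. In particular, there are no singular points in $\mathbb R^3\times(0,T_0]$, and $u,b$ are Hölder continuous there.*

Since $(-\mathcal B)_-=\mathcal B_+$, the case $\gamma>0$ contains both parts of Theorem 1 of Neustupa and Yang [NY].

### Previous results

Seregin and Šverák [SS] proved regularity for the Navier–Stokes equations under a one-sided bound on $p$ or $\mathcal B$. They require the potentials in (3), formed with a majorant of $q_-$, to be bounded and left-continuous in time. Kang and Lee [KL] extended this to MHD, and [NY] adapted the method to (2) with $\gamma>0$. For *two-sided* pressure conditions and $b=0$, short proofs by $L^3$ estimates are known [BG, C]. As explained in [NY, §1.7], that method fails for MHD.

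The only proof of the Neustupa–Yang theorem that I know of follows [SS] and analyses the solution at the first singular time. It imports:

- the partial regularity theory of He and Xin [HX1];
- the ε-regularity theorem of [KL];
- a strong $L^2$-continuity lemma and a uniform decay estimate at infinity from [SS];
- higher regularity near regular points.

It also computes Newtonian potentials explicitly, extends the pressure and its bound to the singular time, and treats the two hypotheses separately.

### What is new

The proof below needs none of these steps. It keeps one ingredient of [SS, KL], the identity (6), which we derive by one integration by parts. A change of notation makes the two hypotheses identical.

The new idea is to rescale where the monotone quantity in that identity is almost maximal. The rescaled solutions then have asymptotically at least as much weighted energy at the final time as at any earlier time. So they dissipate little, and this rules out concentration. The range $-2/3<\gamma\le0$ and the criterion (3) come at no extra cost.

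### Standard facts used

Besides the Sobolev and Rellich theorems, we use three classical facts.

**(F1)** *Strong solutions* (see [ST, HX2]). Divergence-free $H^1$ data generate a strong solution of (1) on a maximal interval $[0,T_*)$. For $t>0$ it is smooth in time with values in every $H^m$. It coincides with every weak solution that has the same data and satisfies the energy inequality. If $T_*<\infty$, then $\|W(t)\|_{L^\infty}$ is unbounded as $t\to T_*$.

**(F2)** *The Oseen kernel bound* (see [KNSS]). If $\mathbb P$ is the Leray projector, then $\|e^{t\Delta}\mathbb P\operatorname{div}F\|_{L^\infty}\le Ct^{-1/2}\|F\|_{L^\infty}$.

**(F3)** *Weighted bounds* [S, Chapter V]. The Riesz transforms and the Hardy–Littlewood maximal operator $\mathcal M$ are bounded on $L^2(\mathbb R^3,(1+|x|^2)^{-1}dx)$, since this weight belongs to $A_2$.

## 2. Reductions

**Condition (2) implies (3).** Let $f\ge0$ and $0<s<1$. Distinguishing the cases $f\le1/s$ and $f>1/s$, we find
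$$
\frac fs\le\frac1{s^2}+\frac{\mathcal F_\gamma(f)}{s\,[\ln(1/s)]^{1+\gamma}} .
$$
Take $f=q_-(y,t)$ and $s=|y-x|$, and integrate over $B_r(x)$ with $r<1$. Hölder's inequality with exponents $3/2$ and $3$ gives
$$
\kappa(r)\le4\pi r+C[\ln(1/r)]^{-\gamma-2/3}\to0 .
$$

**It suffices to bound a smooth solution.** On finite time intervals we have $W\in L^2\cap L^3$ and $p\in L^{3/2}$ in space-time. So in the local energy inequality we may let a spatial cutoff $\chi(x/R)$ tend to $1$. Hence the global energy inequality holds starting from almost every time $s$. Also $W(s)\in H^1$ for almost every $s$.

Fix an arbitrarily small $s$ with both properties. By (F1), $W$ coincides with the strong solution issuing from $W(s)$. It is enough to show that the maximal time $T_*$ of this solution exceeds $T_0$.

Suppose that $T_*\le T_0$, and move the time origin to a point of $(s,T_*)$. From now on:

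- $W$ is smooth on $\mathbb R^3\times[0,T_*)$ and $\|W(t)\|_{L^2}\le C$;
- $W$ and $q$ are bounded on $\mathbb R^3\times[0,T']$ for each $T'<T_*$;
- by continuity, the integral in (3) is at most $\kappa(r)$ for every $t\in[0,T_*)$.

We shall prove that $W$ is bounded, contradicting (F1). Suprema in $x,t$ are taken over $\mathbb R^3\times[0,T_*)$, and $B_r=B_r(0)$.

## 3. The monotone quantity

Set
$$
(v,w)=(u,b)\ \text{ if }q=p,\qquad (v,w)=(b,u)\ \text{ if }q=-\mathcal B .
$$
In both cases $q+\frac12|w|^2=\pm P$ and
$$
A:=v\otimes v-w\otimes w+\bigl(q+\tfrac12|w|^2\bigr)I=\pm(u\otimes u-b\otimes b+PI).
$$
Therefore $\operatorname{div}\operatorname{div}A=0$. The two cases will not be distinguished again.

With $n=(y-x)/|y-x|$, define
$$
\mu(x,t,r)=2\int_{B_r(x)}\frac{|v\times n|^2+(w\cdot n)^2+2|q|}{|y-x|}\,dy .
$$
This quantity is nondecreasing in $r$.

**Lemma 1.** *We have*
$$
\Bigl|\,\mu(x,t,r)-\frac1r\int_{B_r(x)}\bigl(|W|^2+|v|^2+6|q|\bigr)dy\,\Bigr|\le12\kappa(r). \tag{4}
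$$
*Moreover, $\sup_{x,t}\mu(x,t,r)<\infty$ for small $r$, and there is $K<\infty$ such that*
$$
\frac1r\int_{B_r(x)}|W(y,t)|^2dy\le K\qquad\text{for all }x,\ t\text{ and }r>0. \tag{5}
$$

*Proof.* Take $x=0$. The field $\operatorname{div}A$ is divergence-free, so its flux through every sphere vanishes. Hence $\int_{B_r}\operatorname{div}A\cdot X=0$ for $X=(1-|y|/r)n$. The field $X$ is bounded, vanishes on $\partial B_r$, and has the integrable gradient $(I-n\otimes n)/|y|-I/r$. Integrating by parts gives
$$
\frac1r\int_{B_r}\operatorname{tr}A\,dy=\int_{B_r}\frac{\operatorname{tr}A-An\cdot n}{|y|}\,dy. \tag{6}
$$
Here
$$
2\operatorname{tr}A=|W|^2+|v|^2+6q,\qquad \operatorname{tr}A-An\cdot n=|v\times n|^2+(w\cdot n)^2+2q .
$$
Multiply (6) by $2$ and replace $q$ by $|q|=q+2q_-$. Each side increases by an amount between $0$ and $12\kappa(r)$. This proves (4).

Fix $r_0$ with $\kappa(2r_0)<\infty$, and $\chi\in C_c^\infty(B_{2r_0})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{r_0}$. The functions $R_iR_j\chi$ are bounded, because their Fourier transforms are integrable. Since $q=\pm P-\frac12|w|^2$, it follows that $|\int q(y)\chi(y-x)\,dy|\le C\|W\|_{L^2}^2$. Thus
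$$
\int_{B_{r_0}(x)}|q|\le\int q(y)\chi(y-x)\,dy+2\int_{B_{2r_0}(x)}q_-\le C+4r_0\kappa(2r_0).
$$
By (4), $\mu(x,t,r_0)$ is bounded uniformly in $x,t$. Monotonicity and (4) now give (5) for $r\le r_0$. For $r>r_0$, use the bound on $\|W\|_{L^2}$. ∎

## 4. A weighted energy estimate

Let $\rho(x)=\frac2\pi(1+|x|^2)^{-1}$, so that $|\nabla\rho|\le\rho$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\rho\,dx)$. By Fubini's theorem,
$$
\|f\|^2=\int_0^\infty\Bigl(\frac1r\int_{B_r}|f|^2\Bigr)d\sigma(r),\qquad d\sigma=\frac{4r^2\,dr}{\pi(1+r^2)^2}, \tag{7}
$$
and $\sigma$ is a probability measure.

This weight is used for energy estimates in [FL] and, for MHD, in [FJ]. The pointwise interpolation in the next proof is Hedberg's device [H].

**Lemma 2.** *Let $W$ solve (1) on $\mathbb R^3\times[-1,0]$, be smooth with values in every $H^m$, and satisfy (5). Put $g(\tau)=1+\|\nabla W(-\tau)\|$. Then, for $0<\tau\le1$,*
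$$
\|W(0)\|^2+c\int_0^\tau g^2\le\|W(-\tau)\|^2+C\tau, \tag{8}
$$
$$
\|W(0)-W(-\tau)\|^2\le C\sqrt\tau\,g(\tau). \tag{9}
$$
*In particular, $\int_0^1g^2\le C$. The constants $c,C>0$ depend only on $K,\nu,\xi$.*

*Proof.* By (7), $\|W\|^2\le K$. The mean of $W$ over $B_r(x)$ has modulus at most $\sqrt K/r$, and its derivative in $r$ has modulus at most $\mathcal M|\nabla W|(x)$. Therefore
$$
|W(x)|\le r\,\mathcal M|\nabla W|(x)+\sqrt K/r\qquad\text{for all }r>0.
$$
Optimizing in $r$ gives $|W|^2\le4\sqrt K\,\mathcal M|\nabla W|$. By (F3), the function $G:=|\nabla W|+|W|^2+|P|$ thus satisfies
$$
\|G\|\le C\|\nabla W\| .
$$

The local energy identity reads
$$
\tfrac12\partial_t|W|^2+\nu|\nabla u|^2+\xi|\nabla b|^2+\operatorname{div}J=0,
$$
where
$$
J=\bigl(\tfrac12|W|^2+P\bigr)u-(u\cdot b)b-\tfrac12\nabla\bigl(\nu|u|^2+\xi|b|^2\bigr).
$$
Since $|J|\le C|W|G$, integration against $\rho$ gives
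$$
\tfrac12\tfrac d{dt}\|W\|^2+\min(\nu,\xi)\|\nabla W\|^2\le C\|W\|\,\|G\|\le C\|\nabla W\|.
$$
Young's inequality and integration in time give (8). Taking $\tau=1$ gives $\int_0^1g^2\le C$.

Now put $Z=W(-\tau)$. By (1), $\partial_tW$ is the divergence of a tensor bounded pointwise by $CG$. Hence
$$
|\langle\partial_tW,Z\rangle|\le C\|G\|\bigl(\|Z\|+\|\nabla Z\|\bigr)\le C\|\nabla W\|\,g(\tau).
$$
Using (8) and then the Cauchy–Schwarz inequality in time, we obtain
$$
\begin{aligned}
\|W(0)-Z\|^2&=\|W(0)\|^2-\|Z\|^2-2\int_{-\tau}^0\langle\partial_tW,Z\rangle\,dt\\
&\le C\tau+Cg(\tau)\int_0^\tau g\ \le\ C\sqrt\tau\,g(\tau).\qquad∎
\end{aligned}
$$

## 5. There is no concentration

**Proposition 3.** $\displaystyle\Theta:=\lim_{r\to0}\,\sup_{x,t}\mu(x,t,r)=0.$

*Proof.* The limit exists and is finite by monotonicity and Lemma 1. Suppose that $\Theta>0$.

**Step 1: rescaling.** We proceed as in the usual construction of tangent cones from a monotonicity formula. Choose $(x_k,t_k)$ with $\mu(x_k,t_k,k^{-2})\to\Theta$. Then $t_k\to T_*$, because $W$ and $q$ are bounded up to any earlier time. For large $k$,
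$$
W_k(y,t)=k^{-1}W(x_k+y/k,\ t_k+t/k^2)
$$
satisfies the hypotheses of Lemma 2 with the same $K$. Let $v_k,q_k,g_k$ be the quantities associated with $W_k$. Its monotone quantity centred at the origin is
$$
\mu_k(t,r)=\mu(x_k,\ t_k+t/k^2,\ r/k).
$$
Fix $r>0$ and $t\in[-1,0]$. We have $r/k\to0$, and $r/k\ge k^{-2}$ for large $k$. So the definition of $\Theta$ and monotonicity give
$$
\limsup_k\mu_k(t,r)\le\Theta,\qquad\lim_k\mu_k(0,r)=\Theta. \tag{10}
$$
Since $\kappa(r/k)\to0$, (4) gives
$$
\mu_k(t,r)=\frac1r\int_{B_r}\bigl(|W_k|^2+|v_k|^2+6|q_k|\bigr)(y,t)\,dy+o(1). \tag{11}
$$

**Step 2: the sequence $W_k(0)$ is precompact in $L^2_{\rm loc}$.** Let $0<\delta<1$. Since $\int_0^1g_k^2\le C$, there is $\tau_k\in[\delta,1]$ with
$$
\tau_k\,g_k(\tau_k)^2\le C/\ln(1/\delta).
$$
For each $R$, the sequence $W_k(-\tau_k)$ is then bounded in $H^1(B_R)$, and so is precompact in $L^2(B_R)$. By (9),
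$$
\|W_k(0)-W_k(-\tau_k)\|^2\le C[\ln(1/\delta)]^{-1/2}.
$$
As $\delta$ is arbitrary, $W_k(0)$ is totally bounded in each $L^2(B_R)$. Passing to a subsequence, we have $W_k(0)\to U$ in $L^2_{\rm loc}$. In particular $v_k(0)\to V$, where $\operatorname{div}V=0$.

**Step 3: $v_k(0)$ and $q_k(0)$ vanish in the limit.** For $0<r<R$, the definition of $\mu$ and (10) give
$$
\int_{B_R}\bigl(|v_k\times n|^2+|q_k|\bigr)(y,0)\,dy\le r\mu_k(0,r)+R\bigl[\mu_k(0,R)-\mu_k(0,r)\bigr]\to r\Theta .
$$
Letting $r\to0$, we find that $q_k(0)\to0$ in $L^1_{\rm loc}$ and that $V(y)=f(y)\,y$ for a scalar function $f$.

A divergence-free $L^2_{\rm loc}$ field of this form is zero. Indeed, for $\zeta\in C_c^\infty(\mathbb R^3\setminus\{0\})$ put $\varphi(y)=-\int_1^\infty\zeta(sy)\,ds/s$. This function is bounded and compactly supported, and $|\nabla\varphi|\le C/|y|$, so $\varphi\in H^1$. Also $y\cdot\nabla\varphi=\zeta$. Hence $\int f\zeta=\int V\cdot\nabla\varphi=0$, and so $V=0$.

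Now (10) and (11) yield
$$
\frac1r\int_{B_r}|U|^2=\lim_k\frac1r\int_{B_r}|W_k(0)|^2=\Theta\qquad\text{for all }r>0. \tag{12}
$$

**Step 4: the dissipation is too small for (12).** Fix $\tau\in(0,1]$. By (10) and (11),
$$
\limsup_k\frac1r\int_{B_r}|W_k(-\tau)|^2\le\Theta\qquad\text{for all }r>0.
$$
Insert this and (12) into (7). The integrands are bounded by $K$, so Fatou's lemma and dominated convergence give
$$
\limsup_k\|W_k(-\tau)\|^2\le\Theta=\lim_k\|W_k(0)\|^2 .
$$
Therefore (8) implies $\limsup_k\int_0^\tau g_k^2\le C\tau$. For large $k$ there is thus $s_k\in(0,\tau]$ with $g_k(s_k)\le C$, where $C$ *does not depend on* $\tau$.

For $r\le1$, the inequalities of Hölder and Sobolev give
$$
\|W_k(-s_k)\|_{L^2(B_r)}\le Cr\,\|W_k(-s_k)\|_{L^6(B_1)}\le Cr .
$$
By (9), $\|W_k(0)-W_k(-s_k)\|_{L^2(B_1)}\le C\tau^{1/4}$. Together with (12), these two bounds yield
$$
\sqrt{\Theta r}\le Cr+C\tau^{1/4}.
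$$
Letting $\tau\to0$ gives $\Theta\le Cr$ for all $r\le1$. This contradicts $\Theta>0$. ∎

## 6. End of the proof

By Proposition 3 and (4),
$$
\varepsilon(r):=\sup_{x,t}\Bigl(\frac1r\int_{B_r(x)}|W|^2\Bigr)^{1/2}\longrightarrow0\qquad\text{as }r\to0 .
$$
Smallness of this kind is known to prevent blow-up (compare [CS]), and the proof takes a few lines. Summing the heat kernel over cubes of side $r$ gives, for $a\in\{\nu,\xi\}$,
$$
\|e^{ar^2\Delta}W(t)\|_{L^\infty}\le Cr^{-3}\sup_x\int_{B_r(x)}|W(t)|\le C\varepsilon(r)/r .
$$

Suppose that $W$ is unbounded. Then there are times $t_j\to T_*$ with
$$
N_j:=\|W(t_j)\|_{L^\infty}=\max_{0\le t\le t_j}\|W(t)\|_{L^\infty}\to\infty .
$$
Duhamel's formula on $[t_j-r^2,t_j]$ and (F2) give
$$
N_j\le C\varepsilon(r)/r+CrN_j^2\qquad\text{whenever }r^2\le t_j .
$$
Choose $r=r_j=1/(2CN_j)$, which is admissible for large $j$. The inequality becomes $1\le4C^2\varepsilon(r_j)$. This is impossible, since $r_j\to0$.

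So $W$ is bounded on $\mathbb R^3\times[0,T_*)$, which contradicts (F1). Hence $T_*>T_0$ in the reduction of Section 2, and the Theorem is proved. ∎

**Remark.** In [NY, §§2.8 and 3.2], identity (6) is applied at the singular time itself. For non-smooth $A$, this identity does not follow from $\operatorname{div}\operatorname{div}A=0$ alone. For example, $A=y\otimes y/|y|^4$ is locally integrable and divergence-free in distributions, yet the two sides of (6) equal $4\pi$ and $0$. The use of (6) at a singular time therefore needs a separate justification. The proof above applies (6) only to smooth fields, and Proposition 3 excludes concentration of this kind.
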